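\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\op[1]{\operatorname{#1}}
\def\lstar{\op{lg*}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\calM{\mathcal{M}}
\def\ord{\op{ord}}
\def\Tow{\op{Tow}}

\begin{document}
\title{Equal Orders and Reciprocal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acan, Burnette, Eberhard, Schmutz, and Thomas showed that the orders of two
independent uniform elements of $S_n$ agree with probability $n^{-2+o(1)}$, and
Beker later shortened their argument. We give a one-page proof of this result
and of the structure theorem behind it. The proof applies H\"older's inequality
and bounds both factors by the same consequence of Cauchy's formula. It needs
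no division into cases, no tail estimates, and no theorem on the distribution
of primes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Choose $\pi$ and $\pi'$ independently and uniformly from $S_n$, and denote their
orders by $\ord \pi$ and $\ord \pi'$. The typical size of the order has been
known since the work of Erd\H{o}s and Tur\'an~\cite{ET}: its logarithm is about
$\frac12 \log^2 n$. The collision probability
\[
  \P(\ord \pi = \ord \pi') = \sum_m q_m^2,
  \qquad\text{where}\quad q_m = \P(\ord \pi = m),
\]
is governed instead by a few untypical orders. The $n$-cycles alone contribute
$n^{-2}$, and Godin~\cite{Godin} conjectured that the whole sum is asymptotic to
a constant multiple of $n^{-2}$.

Acan, Burnette, Eberhard, Schmutz, and Thomas~\cite{ABEST} disproved the
conjecture, but showed that its exponent is correct:
\begin{equation}\label{eq:collision}
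  \P(\ord \pi = \ord \pi') = n^{-2+o(1)}.
\end{equation}
They derived this from their main theorem \cite[Theorem~3.1]{ABEST}, which says
that $q_m = O(n^{-100})$ outside a set of orders of total probability at most
$n^{-1+o(1)}$. The purpose of this note is to give a simpler proof of both
statements. They appear below as Corollaries~\ref{cor:collision}
and~\ref{cor:structure}.

\subsection{Earlier proofs}
The argument in~\cite{ABEST} follows the large prime factors of the order. Upper
and lower tail bounds restrict the number of cycles. Mertens' theorem then shows
that many cycles each bring a new large prime, and a union bound shows that any
prescribed list of so many large primes is unlikely to occur.

The simplest earlier proof of \eqref{eq:collision} that we know is due to
Beker~\cite[Remark~3.2]{Beker1}; see also \cite[Section~3]{Beker2}. It divides the
number of cycles into three ranges, with cutoffs of order $\log n/\log\log n$
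and $\log n$. The two outer ranges are handled by the two tail bounds. In the
middle range Beker combines a local estimate for permutations having a given
number of cycles, all of length dividing $m$, with the classical bound
$h(m) = O(\log\log m)$ for
\[
  h(m) = \sum_{d \mid m} \frac1d.
\]
By a considerably longer argument, Beker~\cite[Theorem~1.5]{Beker2} has also
obtained the sharp bound
$\sum_m q_m^{1+s} \leq (\log^* n + O(1))/n^{1+s}$ for each fixed $s>0$, where
$\log^*$ is the iterated logarithm. This contains our
Theorem~\ref{thm:main}, for which only the proof is offered as new.

\subsection{Reciprocal weights}
We take from Beker the idea of estimating $q_m$ through $h(m)$, and of controlling
$h(\ord \pi)$ by the number of cycles. The new step is to weight the cycles of
one permutation by $t$ and those of the other by $1/t$. This can only increase
the collision probability, and afterwards a single inequality serves for both
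permutations, giving a factor $1/n$ for each. No permutations have to be set
aside, so the cutoffs, both tail bounds, and the summation over the number of
cycles all disappear. We also replace the bound $h(m) = O(\log\log m)$ by a
telescoping product, which uses only that primes other than $2$ are odd.

Weighting by $t$ per cycle is itself an old device: it defines the Ewens
measure~\cite{Ewens}, and it underlies the Chernoff bounds for the number of
cycles.

We assume two textbook facts about a uniform element of $S_n$. First, the length
of the cycle through the point $1$ is uniform on $\{1, \dots, n\}$, and given
this cycle the remaining points are permuted uniformly. Second, if
$\sum_d d c_d = n$, then the probability of having exactly $c_d$ cycles of length
$d$ for every $d$ is $\prod_d (d^{c_d} c_d!)^{-1}$. This is Cauchy's formula
\cite[Theorem~1.2]{Ford}.

\section{The Counterexample to Godin's Conjecture}

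For completeness we include the other result of~\cite{ABEST}. The construction
is the one given there, which originates with Eberhard, and nothing later
depends on it. Put $\Tow(0) = 1$ and $\Tow(k+1) = 2^{\Tow(k)}$, and let
$\lstar n$ be the largest $k$ with $\Tow(k) \leq n$.

\begin{theorem}
There are infinitely many $n$ such that
$\P(\ord \pi = \ord \pi') \geq \frac12 n^{-2} \lstar n$.
\end{theorem}

\begin{proof}
Let $n_0 = 0$ and $n_{i+1} = n_i + n_i!$, and take $n = n_i$ with $i \geq 1$. For
$0 \leq j < i$, the number $n - n_j = n_j! + \cdots + n_{i-1}!$ is a multiple of
$n_j!$. So if the cycle through $1$ has length $n - n_j$, then
$\ord \pi = n - n_j$. This gives $i$ different orders of probability at least
$1/n$, whence $\sum_m q_m^2 \geq i/n^2$. Since
$x + x! \leq (x+1)! \leq 2^{2^x}$ for integers $x \geq 0$, induction gives
$n_i \leq \Tow(2i)$, and so $i \geq \frac12 \lstar n$.
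\end{proof}

\section{Main Theorem and Proof Sketch}

We prove the following estimate for all exponents at once, since this is no
harder than the case of squares.

\begin{theorem}\label{thm:main}
For every fixed $s > 0$,
\[
  \sum_m q_m^{1+s} \leq n^{-1-s+o(1)}.
\]
\end{theorem}

The proof occupies the next section. The upper bounds of~\cite{ABEST} are
the cases $s = 1$ and $s \to 0$.

\begin{corollary}\label{cor:collision}
$\P(\ord \pi = \ord \pi') = n^{-2+o(1)}$.
\end{corollary}

\begin{proof}
Take $s = 1$ for the upper bound, and use $q_n \geq 1/n$ for the lower bound.
\end{proof}

\begin{corollary}[{\cite[Theorem~3.1]{ABEST}}]\label{cor:structure}
For each $n$ one can choose a set $\calM$ of integers so that
\begin{enumerate}
  \item $\P(\ord \pi = m) \leq n^{-100}$ for every $m \notin \calM$, and
  \item $\P(\ord \pi \in \calM) \leq n^{-1+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
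Let $\calM = \{m : q_m > n^{-100}\}$, so that the first property holds by
definition. For every fixed $s > 0$ we have
\[
  \sum_{m \in \calM} q_m \leq n^{100s} \sum_m q_m^{1+s} \leq n^{-1+99s+o(1)}.
\]
As $\calM$ does not depend on $s$, the second property follows.
\end{proof}

Here, informally, is why the theorem holds for $s=1$. Let $Y$ be the number of
cycles of $\pi$ not containing $1$, define $Y'$ likewise for $\pi'$, and fix a
large $t$. The event $\ord \pi = \ord \pi'$ is symmetric in $\pi$ and $\pi'$, and
$x + 1/x \geq 2$ for $x>0$, so inserting the weight $t^{Y'-Y}$ can only increase
its probability. Averaging $t^{Y'}$ over $\pi'$ on this event gives at most
$e^{t h(\ord \pi)}/n$, which is at most $e^Y n^{-1+o(1)}$. What remains is the
average of $(e/t)^Y$, and this is about $n^{-1+e/t}$.

\section{Proof of Theorem~\ref{thm:main}}

The first lemma is of a standard kind; compare \cite[Lemma~4.1]{ABEST} and
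\cite[Theorem~1.5]{Ford}. Let $a_1, \dots, a_Y$ be the lengths of the cycles of
$\pi$ that do not contain $1$.

\begin{lemma}\label{lem:weights}
For any function $f \geq 0$ on $\{1, \dots, n\}$,
\[
  \E\big[f(a_1) \cdots f(a_Y)\big]
  \leq \frac1n \exp\bigg(\sum_{d=1}^n \frac{f(d)}{d}\bigg).
\]
\end{lemma}

\begin{proof}
The number of points outside the cycle through $1$ is uniform on
$\{0, \dots, n-1\}$. By Cauchy's formula for the permutation of these points,
the left side equals
\[
  \frac1n \sum_{\substack{c_1, \dots, c_n \geq 0 \\ c_1 + 2c_2 + \cdots + nc_n < n}}
  \ \prod_{d=1}^n \frac{(f(d)/d)^{c_d}}{c_d!}.
\]
Dropping the condition $c_1 + 2c_2 + \cdots + nc_n < n$ gives the right side.
\end{proof}

The second lemma contains all the arithmetic. Let $w$ be the largest integer with
$w! \leq n$, and note that $w = o(\log n)$.

\begin{lemma}\label{lem:divisors}
For every $\pi \in S_n$ and $t > 0$ we have
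$t\, h(\ord \pi) \leq Y + 1 + 3t^2 w$.
\end{lemma}

\begin{proof}
A product of $k$ distinct primes is at least $k!$, so each of the $Y+1$ cycle
lengths has at most $w$ distinct prime factors. Hence $m = \ord \pi$ has at most
$r = w(Y+1)$. The $i$th odd prime is at least $2i+1$, so
\[
  h(m)^2 \leq \prod_{p \mid m} \Big(\frac{p}{p-1}\Big)^2
  \leq 4 \prod_{i=1}^r \Big(\frac{2i+1}{2i}\Big)^2
  \leq 4 \prod_{i=1}^r \frac{2i+1}{2i-1}
  = 4(2r+1) \leq 12r.
\]
Therefore $t\, h(m) \leq 2\sqrt{(Y+1) \cdot 3t^2 w} \leq Y + 1 + 3t^2 w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t > 0$, and let $I_m$ be the indicator of the event $\ord \pi = m$.
H\"older's inequality, with exponents $(1+s)/s$ and $1+s$, gives
\begin{equation}\label{eq:holder}
  q_m^{1+s} \leq \big(\E[t^Y I_m]\big)^s \; \E[t^{-sY} I_m].
\end{equation}
If $\ord \pi = m$ then every $a_i$ divides $m$. So Lemma~\ref{lem:weights}, with
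$f(d) = t$ for $d \mid m$ and $f(d) = 0$ otherwise, shows that
$\E[t^Y I_m] \leq e^{t h(m)}/n$. Insert this in \eqref{eq:holder} and sum over
$m$. Using Lemma~\ref{lem:divisors}, and then Lemma~\ref{lem:weights} with the
constant function $f = (e/t)^s$, we obtain
\begin{align*}
  \sum_m q_m^{1+s}
  &\leq n^{-s}\, \E\big[t^{-sY} e^{st\, h(\ord \pi)}\big] \\
  &\leq n^{-s} e^{s + 3st^2 w}\, \E\big[(e/t)^{sY}\big] \\
  &\leq n^{-1-s} \exp\big(s + 3st^2 w + (e/t)^s (1 + \log n)\big).
\end{align*}
Since $w = o(\log n)$, the last line is $n^{-1-s+(e/t)^s+o(1)}$, and $t$ may be
taken as large as we please.
\end{proof}

\section{Conclusion}

The results of~\cite{ABEST} stated in the introduction are now proved. We end
with three observations about error terms, none of which is needed above.

\begin{enumerate}
\item If we allow ourselves Mertens' estimates
$\sum_{p \leq y} 1/p = \log\log y + O(1)$ and
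$\sum_{p \leq y} (\log p)/p = \log y + O(1)$, then a different weight gives
\begin{equation}\label{eq:polylog}
  \sum_m q_m^{1+s} \leq n^{-1-s} (\log n)^{O(1/s)}
\end{equation}
for large $n$, uniformly in $0 < s \leq 1$. In particular the collision
probability is at most $n^{-2} (\log n)^{O(1)}$.

To prove this, put $y = \log^3 n$, $u = 1/\log y$, and $W = (a_1 \cdots a_Y)^u$.
If $m$ has at most $y$ distinct prime factors then
\[
  \sum_{p \mid m} p^{u-1}
  \leq \sum_{p \leq y} \frac{1 + 2u \log p}{p} + y \cdot y^{u-1}
  = \log\log y + O(1),
\]
so $\sum_{d \mid m} d^{u-1} \leq \prod_{p \mid m} (1 - p^{u-1})^{-1} = O(\log y)$.
Lemma~\ref{lem:weights} therefore gives $\E[W I_m] \leq y^{O(1)}/n$. It also gives
$\E[W^{-s}] \leq e y^{1/s}/n$, because $\sum_d d^{-1-su} \leq 1 + 1/(su)$. By
\eqref{eq:holder} with $W$ in place of $t^Y$, these $m$ contribute at most
$n^{-1-s} y^{O(1/s)}$. Any other order forces $Y + 1 > y/w \geq \log^2 n$. Since
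$\E[2^Y] \leq e^2 n$ by Lemma~\ref{lem:weights}, such orders have total
probability at most $n^{-2}$, and \eqref{eq:polylog} follows.

\item The proof in~\cite{ABEST} yields more than the stated $O(n^{-100})$. Outside
the set constructed there one has $q_m \leq e^{-T}$, with $T$ of order
$\log^2 n / ((\log\log n)^{10} \log\log\log n)$. Decay of this strength also
follows from \eqref{eq:polylog}. For $T \geq \log\log n$, the choice
$s = \sqrt{(\log\log n)/T}$ gives
\[
  \sum_{m \,:\, q_m > e^{-T}} q_m
  \leq e^{sT} \sum_m q_m^{1+s}
  \leq \frac1n \exp O\big(\sqrt{T \log\log n}\big).
\]
Hence Corollary~\ref{cor:structure} remains true with $e^{-T}$ in place of
$n^{-100}$, for any $T = o(\log^2 n/\log\log n)$.

\item Our upper bounds never use the condition that the length of the cycle
through $1$ divides $m$. That condition is where the arithmetic of $n$ enters,
and we do not recover the sharp bound of~\cite{Beker2}. Is there a choice of
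weights, depending on this length, that does?
\end{enumerate}

\end{document}
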